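\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{THM}{Theorem}[section]
\newtheorem*{THMBD}{Theorem~\ref{thm:main-bd}}
\newtheorem*{THMCDD}{Theorem~\ref{thm:main-cdd}}
\newtheorem*{THMGAP}{Theorem~\ref{thm:gap}}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newcommand\M{\mathcal M}
\newcommand\T{\mathcal T}
\newcommand\cl{\operatorname{cl}}
\newcommand\cdd{\operatorname{cdd}}
\newcommand\bd{\operatorname{bd}}

\begin{document}
\title{Unavoidable minors for branch-depth and contraction-deletion depth of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every matroid of sufficiently large branch-depth has a minor isomorphic to the cycle matroid of the $n$-fan or to the uniform matroid $U_{n,2n}$. This was conjectured by DeVos, Kwon, and Oum, and was known for matroids of bounded branch-width, matroids representable over a fixed finite field, and quasi-graphic matroids.

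We also prove their second conjecture: every matroid of sufficiently large contraction-deletion depth has one of these two matroids, the cycle matroid of the $(n,n)$-multicycle, or its dual as a minor.
\end{abstract}

\section{Introduction}\label{sec:intro}
Long paths are the only reason for a graph to have large tree-depth. For matroids there are several analogues of tree-depth, and for each of them one would like to know what plays the role of a path.

DeVos, Kwon, and Oum~\cite{DKO} introduced the branch-depth of a matroid and compared it with the contraction depth, the deletion depth, and the contraction-deletion depth. The last of these goes back to Ding, Oporowski, and Oxley~\cite{DOO}. It is shown in \cite{DKO} that large circuits are the obstructions for contraction depth and large cocircuits are the obstructions for deletion depth. For the other two parameters, the obstructions were left as conjectures. We prove both conjectures and so complete Table~\ref{tab:depth}.

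The \emph{$n$-fan} $F_n$ consists of an $n$-vertex path and one more vertex joined to all vertices of the path. The \emph{multicycle} $C_{n,n}$ is a cycle of length $n$ in which every edge has multiplicity $n$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Parameter & Unavoidable minors & Reference\\
\midrule
Contraction depth & $U_{n-1,n}$ & \cite{DKO}\\
Deletion depth & $U_{1,n}$ & \cite{DKO}\\
Branch-depth & $M(F_n)$, $U_{n,2n}$ & Theorem~\ref{thm:main-bd}\\
Contraction-deletion depth & $M(F_n)$, $U_{n,2n}$, & Theorem~\ref{thm:main-cdd}\\
 & $M(C_{n,n})$, $M^*(C_{n,n})$ & \\
\bottomrule
\end{tabular}
\caption{Obstructions for the four depth parameters.}
\label{tab:depth}
\end{table}

Our main result settles the conjecture on branch-depth.
\begin{THMBD}
For every positive integer $n$, there is an integer $d$ such that every matroid of branch-depth at least $d$ has a minor isomorphic to $M(F_n)$ or $U_{n,2n}$.
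\end{THMBD}

Kwon, McCarty, Oum, and Wollan~\cite{KMOW} proved this for binary matroids. The closest earlier work is due to Gollin, Hendrey, Mayhew, and Oum~\cite{GHMO}, who proved it for matroids of bounded branch-width. They deduced it for quasi-graphic matroids and, by the grid theorem of Geelen, Gerards, and Whittle~\cite{GGW}, for matroids representable over a fixed finite field. They also showed that the general case would follow from the grid conjecture of Johnson, Robertson, and Seymour for arbitrary matroids, see \cite[Conjecture 5.8]{GHMO}. We use the main theorem of \cite{GHMO}, but we neither assume nor prove the grid conjecture.

Instead of looking for a grid, we show that a matroid of huge branch-width without the two minors has a minor that is the direct sum of two matroids of large branch-width. We then show that this cannot be repeated many times. To find the two summands, we grow many connected sets in a fundamental graph while keeping them mutually non-adjacent. Growing many components at once is an idea of Kwon and Oum~\cite{KO}, and we follow Geelen, Kwon, McCarty, and Wollan~\cite{GKMW} in working inside one fixed highly connected object. The main new point is Lemma~\ref{lem:hub}, which bounds the rank of the interaction between these sets independently of their size. Since Ramsey's theorem is applied repeatedly, the resulting value of $d$ is enormous.

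Next we determine when branch-depth and contraction-deletion depth can be far apart. Here the bound is explicit and uniform matroids play no role.
\begin{THMGAP}
Let $n\ge2$ and $k\ge1$. If a matroid $M$ has branch-depth at most $k$ and no minor isomorphic to $M(C_{n,n})$ or $M^*(C_{n,n})$, then
\[\cdd(M)\le (k+1)\bigl(2k(n+1)\bigr)^{2^{k-1}}.\]
\end{THMGAP}
A different link between these two parameters was found for representable matroids by Bria\'nski, Kr\'al', and Pek\'arkov\'a~\cite{BKP}. The two theorems above imply the second conjecture, whose graphic case is a theorem of Dittmann and Oporowski~\cite{DO}.
\begin{THMCDD}
For every integer $n\ge2$, there is an integer $d$ such that every matroid of contraction-deletion depth at least $d$ has a minor isomorphic to $M(F_n)$, $U_{n,2n}$, $M(C_{n,n})$, or $M^*(C_{n,n})$.
\end{THMCDD}

Section~\ref{sec:prelim} collects definitions and the known results that we use. Section~\ref{sec:patterns} rules out three patterns in fundamental graphs, and Section~\ref{sec:grow} explains how to grow connected sets. Section~\ref{sec:bd} treats branch-depth and Section~\ref{sec:cdd} treats contraction-deletion depth.

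\section{Depth parameters and fundamental graphs}\label{sec:prelim}
\subsection{Depth and width of matroids}
Our terminology follows Oxley~\cite{Oxley}. The \emph{connectivity function} of a matroid $M$ on $E$ is
\[\lambda_M(X)=r_M(X)+r_M(E\setminus X)-r_M(E)=r_M(X)+r_{M^*}(X)-\abs X.\]
It is symmetric and submodular, and every minor $N$ of $M$ satisfies
\begin{equation}\label{eq:minor}
\lambda_N(X\cap E(N))\le\lambda_M(X).
\end{equation}

A \emph{$(k,t)$-decomposition} of $M$ is a tree $T$ of radius at most $t$ that has an internal node, has $E$ as its set of leaves, and satisfies the following: if $v$ is an internal node and $X$ is the set of elements in a union of components of $T-v$, then $\lambda_M(X)\le k$. The \emph{branch-depth} $\bd(M)$ is the least $k$ for which there is a $(k,k)$-decomposition, and is $0$ if $\abs E\le1$.

A recursive form will be more convenient. A set $X$ is \emph{$(k,t)$-decomposable} in $M$ if $\abs X\le1$, or if $t\ge1$ and $X$ has a partition into $(k,t-1)$-decomposable sets such that $\lambda_M(Y)\le k$ for every union $Y$ of parts. Rooting a decomposition at a center shows that if $\bd(M)\le k$, then $E$ is $(k,k)$-decomposable.

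The \emph{contraction-deletion depth} $\cdd(M)$ is $0$ if $E=\emptyset$, and is the maximum over the components if $M$ is disconnected. Otherwise it is one more than the minimum of $\cdd(M\setminus e)$ and $\cdd(M/e)$ over all $e\in E$. Thus deleting or contracting an element lowers it by at most one.

If $\abs E\ge2$, the \emph{branch-width} of $M$ is the least $w$ for which there is a tree with leaf set $E$ and all internal nodes of degree $3$, each of whose edges induces a partition $(X,E\setminus X)$ with $\lambda_M(X)<w$. Otherwise it is $1$. We need two theorems about it.

\begin{THM}[Gollin, Hendrey, Mayhew, and Oum~\cite{GHMO}]\label{thm:ghmo}
Let $n$ and $w$ be positive integers. A matroid of branch-depth at least $3(3w)^{2n}$ has an $M(F_n)$ minor or has branch-width more than $w$.
\end{THM}

The second is a weak form of the connectivity lemma used in \cite{GGRW} to bound the size of excluded minors for branch-width.
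\begin{THM}[Geelen, Gerards, Robertson, and Whittle~\cite{GGRW}]\label{thm:ggrw}
Let $1\le\ell<w$ and let $M$ be minor-minimal with branch-width more than $w$. If $\lambda_M(X)<\ell$, then $X$ or $E(M)\setminus X$ has fewer than $6^\ell$ elements.
\end{THM}

\subsection{Fundamental graphs and pivots}
Let $B$ be a base of a matroid $M$ on $E$. We call the elements of $B$ \emph{rows} and the other elements \emph{columns}. The \emph{fundamental graph} $G_B$ is the bipartite graph on $E$ in which the neighbors of a row $b$ are the elements outside $\cl(B\setminus\{b\})\cup\{b\}$. Equivalently, a column and its neighbors form a circuit. The components of $G_B$ are those of $M$, and $G_B$ is also the fundamental graph of $M^*$ with respect to $E\setminus B$.

A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A \emph{packing} is a family of pairwise anticomplete connected sets.

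For $X\subseteq E$, let
\[M_B[X]=(M/(B\setminus X))|X.\]
This minor has the base $B\cap X$ with fundamental graph $G_B[X]$, and its dual is $(M^*)_{E\setminus B}[X]$. Every base of a minor $N$ extends to a base $B$ of $M$ with $M_B[E(N)]=N$.

For $R\subseteq B$ and $C\subseteq E\setminus B$, let
\[\rho_B(R,C)=r_M(C\cup(B\setminus R))-\abs{B\setminus R}.\]
We call $(R,C)$ a \emph{pivot} if $(B\setminus R)\cup C$ is a base, and its \emph{size} is then $\abs R=\abs C$. The pivots of $M_B[X]$ are the pivots of $M$ contained in $X$, and the pivots of $M^*$ arise by exchanging the two sets of a pivot of $M$. If $M$ has a standard matrix representation, then $\rho_B$ is the rank of a submatrix and pivots are the non-singular submatrices. The following standard facts hold without a representation; compare Geelen, Gerards, and Kapoor~\cite{GGK}.

\begin{LEM}\label{lem:basic}
Let $R\subseteq B$, $C\subseteq E\setminus B$, and $X\subseteq E$. Let $(R_0,C_0)$ be a pivot and let $B'=(B\setminus R_0)\cup C_0$.
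\begin{enumerate}[(i)]
\item There is a pivot of size $p$ contained in $(R,C)$ if and only if $0\le p\le\rho_B(R,C)$. Every row of a pivot has a neighbor among its columns. Hence rows with no neighbor in $C$ do not affect $\rho_B(R,C)$, and $\rho_B(R,C)=0$ if and only if $R$ and $C$ are anticomplete.
\item We have $r_M(X)=\abs{X\cap B}+\rho_B(B\setminus X,X\setminus B)$ and
\[\lambda_M(X)=\rho_B(B\setminus X,X\setminus B)+\rho_B(B\cap X,E\setminus(B\cup X)).\]
\item We have $\rho_{B'}(R\setminus R_0,C\setminus C_0)=\rho_B(R\cup R_0,C\cup C_0)-\abs{R_0}$.
\item If $X$ is disjoint from $R_0$ and anticomplete to $C_0$ in $G_B$, then $M_{B'}[X]=M_B[X]$ and each row in $X$ has the same neighbors in $G_{B'}$ as in $G_B$.
\end{enumerate}
\end{LEM}
\begin{proof}
A subset of $C$ is the column set of a pivot contained in $(R,C)$ exactly when it is independent in $M/(B\setminus R)$. If $b\in R_0$ had no neighbor in $C_0$, then $B'$ would lie in the hyperplane $\cl(B\setminus\{b\})$. This gives (i). The first formula in (ii) and the formula in (iii) follow by substitution into the definition of $\rho$. Applying the first formula to $X$ and $E\setminus X$ gives the second.

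In (iv), we have $C_0\subseteq\cl(B\setminus X)$. So the independent sets $B'\setminus X$ and $B\setminus X$, which have equal size, have the same closure. Therefore $M_{B'}[X]=M_B[X]$. The same argument gives $\cl(B'\setminus\{b\})=\cl(B\setminus\{b\})$ for each row $b\in X$.
\end{proof}

Let $S_n$ be the tree whose root has $n$ children, each of which has $n-1$ leaves as its children.
\begin{LEM}\label{lem:trees}
Let $n\ge2$. If $G_B$ has an induced path on $2n$ vertices, then $M$ has an $M(F_n)$ minor. If $G_B$ has an induced $S_n$, then $M$ has an $M(C_{n,n})$ or $M^*(C_{n,n})$ minor.
\end{LEM}
\begin{proof}
A column of degree one is parallel to its neighbor, and a row of degree one is in series with its neighbor. By induction, if $G_B[X]$ is a tree, then this tree and $B\cap X$ determine $M_B[X]$.

A path on $2n$ vertices contains a path on $2n-1$ vertices whose ends are rows. This is the fundamental graph of $M(F_n)$ with respect to its spokes.

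For $S_n$, we may assume by duality that the root is a row. Take the graph in which two vertices are joined by an edge $e$ and by $n$ internally disjoint paths of length $n$. For a spanning tree containing $e$, the fundamental graph is $S_n$ with root $e$. Deleting $e$ leaves the planar dual of $C_{n,n}$.
\end{proof}

From now on we fix $n\ge2$. Let $\M_n$ be the class of matroids that have no $U_{n,2n}$ minor and no fundamental graph with an induced path on $2n$ vertices. It is closed under minors and duality. By Lemma~\ref{lem:trees} it contains every matroid with no $M(F_n)$ or $U_{n,2n}$ minor, and it does not contain $M(F_{n+1})$. All constants below may depend on $n$, but never on the matroid.

\section{Half graphs, ladders, and branching sets}\label{sec:patterns}
We exclude three patterns from the fundamental graphs of matroids in $\M_n$, each by means of the previous one. A \emph{half graph} of order $h$ consists of rows $b_1,\ldots,b_h$ and columns $e_1,\ldots,e_h$ such that $b_i$ is adjacent to $e_j$ if and only if $i\le j$. For sets of integers, $I<J$ means that every member of $I$ is less than every member of $J$.

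\begin{LEM}\label{lem:half}
There is an integer $h$ such that no fundamental graph of a matroid in $\M_n$ contains a half graph of order $h$.
\end{LEM}
\begin{proof}
Suppose that $M\in\M_n$ and that $G_B$ contains a sufficiently large half graph. Write $b_I=\{b_i:i\in I\}$ and $e_J=\{e_j:j\in J\}$. By Ramsey's theorem, we may restrict to $2n^2$ indices so that for each $p\le n$, either all or none of the pairs $(b_I,e_J)$ with $I<J$ and $\abs I=\abs J=p$ are pivots. Let $a$ be the largest $p\le n$ for which they all are. Then $a\ge1$, and by Lemma~\ref{lem:basic}(i) they are pivots for every $p\le a$.

If $a=n$, then $M_B[b_I\cup e_J]$ is isomorphic to $U_{n,2n}$ for $n$-element sets $I<J$. So $a<n$, and therefore
\begin{equation}\label{eq:upper}
\rho_B(b_I,e_J)\le a\qquad\text{whenever }I<J.
\end{equation}

Choose $a$-element sets $I_1<J_1<\cdots<I_n<J_n$. Put $R_i=b_{I_i}$ and $C_i=e_{J_i}$, and let $R=\bigcup_i R_i$, $C=\bigcup_i C_i$, and $N=M_B[R\cup C]$. The matroid $N$ is connected because $G_B[R\cup C]$ is. In $N$, the set $C_i$ is spanned by $R_1\cup\cdots\cup R_i$, and it remains independent after contracting $R_1\cup\cdots\cup R_{i-1}$ because $(R_i,C_i)$ is a pivot. By induction, $C_1\cup\cdots\cup C_i$ and $R_1\cup\cdots\cup R_i$ have the same closure. In particular, $C$ is a base of $N$ and $C_1$ spans $R_1$.

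For $i\ge2$, Lemma~\ref{lem:basic}(i), (ii), and \eqref{eq:upper} give
\[r_N(R_i\cup C_{i-1}\cup C_i)=a+\rho_B(R_1\cup\cdots\cup R_{i-1},C_{i-1}\cup C_i)\le2a.\]
Thus $C_{i-1}\cup C_i$ spans $R_i$. So in the fundamental graph of $N$ with respect to $C$, every edge joins consecutive sets of the sequence $R_1,C_1,R_2,\ldots,R_n,C_n$. This graph is connected, and a shortest path from $R_1$ to $C_n$ is an induced path on at least $2n$ vertices, a contradiction.
\end{proof}

A \emph{ladder} of order $q$ consists of a packing $L_1,\ldots,L_q$ and vertices $v_1,\ldots,v_q$ outside these sets such that $v_i$ has a neighbor in $L_j$ if and only if $i\le j$. Every subset of the indices gives a ladder again.

\begin{LEM}\label{lem:ladder}
There is an integer $q$ such that no fundamental graph of a matroid in $\M_n$ contains a ladder of order $q$.
\end{LEM}
\begin{proof}
Suppose that there is a sufficiently large ladder. By discarding at most half of the indices and dualizing, we may assume that all $v_i$ are rows. Let $h$ be given by Lemma~\ref{lem:half}. Color a set of indices $i_1<\cdots<i_h<j$ red if some vertex of $L_j$ is adjacent to all of $v_{i_1},\ldots,v_{i_h}$, and blue otherwise.

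Suppose that there are $3h$ indices, renumbered $1,\ldots,3h$, all of whose $(h+1)$-subsets are red. Let $b_i=v_{h+2i-1}$ for $1\le i\le h$. For $1\le j\le h$, some $e_j\in L_{h+2j}$ is adjacent to all of $v_1,\ldots,v_{h-j},b_1,\ldots,b_j$. It is not adjacent to $b_i$ for $i>j$. This is a half graph of order $h$, a contradiction.

By Ramsey's theorem, we may therefore restrict to $m$ indices all of whose $(h+1)$-subsets are blue, with $m$ as large as we wish. Now each vertex of each $L_j$ is adjacent to at most $h$ of the $v_i$. For $i<j$, let $P_{ij}$ be a shortest path from $v_i$ to $v_j$ with interior in $L_j$. It is induced, so it has fewer than $2n$ vertices. Call a set of three indices \emph{bad} if it can be written as $\{i,j,l\}$ with $i<j$ so that $v_l$ has a neighbor in the interior of $P_{ij}$. There are at most $2nh\binom m2$ bad sets. A random set of $n+1$ indices contains on average at most
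\[2nh\binom m2\binom{n+1}3\Big/\binom m3\]
of them, which is less than $1$ for large $m$. So some $i_0<\cdots<i_n$ contain no bad set. The union of $P_{i_0i_1},\ldots,P_{i_{n-1}i_n}$ is then an induced path on more than $2n$ vertices, a contradiction.
\end{proof}

Every connected set is called \emph{$0$-branching}. A connected set is \emph{$(d+1)$-branching} if it contains two anticomplete $d$-branching sets. By induction, a $(d+1)$-branching set is $d$-branching. The next proof uses the path argument of Gy\'arf\'as~\cite{Gyarfas}, in the spirit of the lollipops of \cite{KMOW,GHMO}.

\begin{LEM}\label{lem:branching}
There is an integer $d^*$ such that no fundamental graph of a matroid in $\M_n$ contains a $d^*$-branching set.
\end{LEM}
\begin{proof}
We find $D(p,d)\ge d$ such that, in a graph with no induced path on $2n$ vertices, every $D(p,d)$-branching set contains a ladder of order $p$ whose sets are $d$-branching. By Lemma~\ref{lem:ladder}, we can then take $d^*=D(q,0)$.

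Let $D(0,d)=d$. For $p\ge1$, put $d_0=d$, $d_{i+1}=D(p-1,d_i)+1$, and $D(p,d)=d_{2n}+1$. Let $K$ be $D(p,d)$-branching. We claim that for some $i<2n$, there are a $d_{i+1}$-branching set $K'\subseteq K$ and a vertex $v\in K\setminus K'$ that has a neighbor in every $d_i$-branching subset of $K'$.

Suppose not. For $i=2n,\ldots,0$, we construct a $d_i$-branching set $K_i\subseteq K$ and an induced path $P_i$ in $K\setminus K_i$ on more than $2n-i$ vertices, whose last vertex is its only vertex with a neighbor in $K_i$. To start, take a $d_{2n}$-branching proper subset $K_{2n}$ of $K$ and a vertex of $K\setminus K_{2n}$ with a neighbor in it. Given $K_{i+1}$ and $P_{i+1}$, the last vertex $v$ of $P_{i+1}$ has no neighbor in some $d_i$-branching set $K_i\subseteq K_{i+1}$. Take a shortest path from $v$ to $K_i$ inside $K_{i+1}\cup\{v\}$, remove its last vertex, and append the rest to $P_{i+1}$. This adds at least one vertex and yields $P_i$. The path $P_0$ is too long, and the claim follows.

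The set $K'$ contains anticomplete $D(p-1,d_i)$-branching sets $L_1$ and $K''$. By induction, $K''$ contains a ladder with vertices $v_2,\ldots,v_p$ and $d_i$-branching sets $L_2,\ldots,L_p$. Adding $v_1=v$ and $L_1$ gives the required ladder.
\end{proof}

\section{Growing a packing}\label{sec:grow}
Fix $h$ and $q$ as in Lemmas~\ref{lem:half} and \ref{lem:ladder}, and let $c=nq$. In both lemmas of this section, it is essential that $c$ does not depend on $s$.

\begin{LEM}\label{lem:hub}
Let $s$ and $m$ be positive integers and let $B$ be a base of $M\in\M_n$. Let $\T$ be a packing in $G_B$ of sets of size at most $s$, and let $W$ be a set of at most $s$ rows lying in no member of $\T$. If $\abs\T$ is sufficiently large in terms of $s$ and $m$, then $\T$ has $m$ members whose union $U$ satisfies $\rho_B(W,U\setminus B)\le c$.
\end{LEM}
\begin{proof}
We may assume that all members have the same size. List each $T\in\T$ as $x_{T,1},x_{T,2},\ldots$ so that every non-empty initial segment is connected. Let $M'$ be obtained from $M/(B\setminus W)$ by adding the elements of $B\setminus W$ as loops. It has rank at most $s$ and no $U_{n,2n}$ minor, and $r_{M'}(U)=\rho_B(W,U\setminus B)$ for every union $U$ of members of $\T$.

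Write $X_a=\{x_{T,a}:T\in\T\}$. Color each subfamily of size at most $s$ by the set of positions $a$ at which its elements are independent in $M'$. By Ramsey's theorem, we may replace $\T$ by a subfamily of size $\max(m,s+n,n+nq+q)$ so that every $M'|X_a$ is uniform. Each has corank at least $n$, and so has rank less than $n$. In particular, any $n$ elements of $X_a$ span $X_a$ in $M'$.

Suppose that the union of $\T$ has rank more than $nq$ in $M'$. Let $\T_0$ consist of $n$ members of $\T$. Greedily choose a subset $C_0$ of their union such that, for every $a$, the set $C_0\cap(X_1\cup\cdots\cup X_a)$ is a base of $X_1\cup\cdots\cup X_a$ in $M'$. Since $\abs{C_0}>nq$ and $\abs{C_0\cap X_a}<n$, there are positions $a_1<\cdots<a_q$ and elements $v_i\in C_0\cap X_{a_i}$.

As $C_0$ is independent in $M'$ and disjoint from $W$, there is a pivot $(R_0,C_0)$ with $R_0\subseteq W$. Let $B'=(B\setminus R_0)\cup C_0$. By Lemma~\ref{lem:basic}(iv), the graphs $G_{B'}$ and $G_B$ agree on the union of $\T\setminus\T_0$.

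The hyperplane $H_i=\cl_M(B'\setminus\{v_i\})$ contains $B\setminus W$ and so is a flat of $M'$. It contains $C_0\setminus\{v_i\}$, and hence contains $X_a$ for all $a<a_i$. It does not contain $v_i$, and hence contains fewer than $n$ elements of $X_{a_i}$. Therefore we can choose distinct $T_1,\ldots,T_q\in\T\setminus\T_0$ with $x_{T_j,a_i}\notin H_i$ for all $i$ and $j$.

Let $L_j$ consist of the first $a_j$ elements of $T_j$. If $i\le j$, then $v_i$ is adjacent in $G_{B'}$ to $x_{T_j,a_i}\in L_j$. If $i>j$, then $L_j\subseteq H_i$ and so $v_i$ has no neighbor in $L_j$. This ladder contradicts Lemma~\ref{lem:ladder}.
\end{proof}

The minor $M_B[U]$ may have much smaller rank than $M|U$. We now recover all but $c$ of the lost rank for many sets $U$ at once, while keeping them anticomplete.

\begin{LEM}\label{lem:grow}
Let $s$, $g$, and $m$ be positive integers and let $B$ be a base of $M\in\M_n$. Let $\T$ be a packing in $G_B$ of sets of size at most $s$, with $\abs\T$ sufficiently large in terms of $s$, $g$, and $m$. Then there are a base $B'$ and sets $U_i\subseteq U_i'$ for $1\le i\le m$ such that $U_1',\ldots,U_m'$ are pairwise anticomplete in $G_{B'}$ and the following hold for each $i$.
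\begin{enumerate}[(i)]
\item $U_i$ is a union of $g$ members of $\T$, $B'\cap U_i=B\cap U_i$, and $M_{B'}[U_i]=M_B[U_i]$.
\item $\abs{U_i'}\le2\abs{U_i}$, and each element of $U_i'\setminus U_i$ has a neighbor in $U_i$ in $G_{B'}$.
\item Every $X\subseteq U_i$ has rank at least $r_M(X)-c$ in $M_{B'}[U_i']$.
\end{enumerate}
\end{LEM}
\begin{proof}
We first construct a long sequence $(U_1,W_1),(U_2,W_2),\ldots$, keeping a family of available members that is initially $\T$. At step $i$, remove $g$ available members and let $U_i$ be their union. Let $W_i$ be the row set of a largest pivot in $(B\setminus U_i,U_i\setminus B)$. Then $\abs{W_i}\le\abs{U_i}$ and, by Lemma~\ref{lem:basic}(ii),
\begin{equation}\label{eq:witness}
r_M(U_i)=\abs{U_i\cap B}+\rho_B(W_i,U_i\setminus B).
\end{equation}
Every row of $W_i$ has a neighbor in $U_i$, and so lies in no member of $\T$. (The sets $W_i$ need not be disjoint from each other.) Apply Lemma~\ref{lem:hub} to $W_1\cup\cdots\cup W_i$ and the available members, and keep only the resulting subfamily available.

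If $\T$ is large enough, this can be continued for any prescribed number of steps. Writing $W_I=\bigcup_{i\in I}W_i$ and $U_J=\bigcup_{j\in J}U_j$, we obtain
\[\rho_B(W_I,U_J\setminus B)\le c\qquad\text{whenever }I<J.\]
By Ramsey's theorem, we may pass to a long subsequence on which this rank has a constant value $a\le c$ for all $I<J$ with $\abs I=\abs J=c$. It then equals $a$ for all $I<J$ with $\abs I,\abs J\ge c$, because a largest pivot has at most $c$ rows and $c$ columns.

Let $I_0$ consist of the first $c$ indices and $J_0$ of the last $c$. Choose a pivot $(R_0,C_0)$ of size $a$ in $(W_{I_0},U_{J_0}\setminus B)$ and let $B'=(B\setminus R_0)\cup C_0$. From now on we use only indices outside $I_0\cup J_0$. By Lemma~\ref{lem:basic}(iv), the sets $U_i$ satisfy (i) and are pairwise anticomplete in $G_{B'}$. Put $W_i'=W_i\setminus R_0$. For $i<j$, Lemma~\ref{lem:basic}(iii) gives
\[\rho_{B'}(W_i',U_j\setminus B)\le\rho_B(W_{I_0\cup\{i\}},U_{J_0\cup\{j\}}\setminus B)-a=0.\]
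So $W_i'$ is anticomplete to $U_j$ in $G_{B'}$ when $i<j$.

For the opposite order, number the elements of each $W_i'$ and each $U_i$. Color a pair $i<j$ by the set of all $(\alpha,\beta)$ such that the $\alpha$-th element of $W_j'$ is adjacent in $G_{B'}$ to the $\beta$-th element of $U_i$. By Ramsey's theorem, we may keep $\max(m,2h)$ indices, renumbered from $1$, on which the color is constant. Suppose that it contains some $(\alpha,\beta)$, and let $w_j\in W_j'$ and $u_i\in U_i$ be the elements in these positions. For $i\ne j$, they are adjacent if and only if $i<j$. Then $w_{2h},w_{2h-2},\ldots,w_2$ and $u_{2h-1},u_{2h-3},\ldots,u_1$ form a half graph of order $h$, contrary to Lemma~\ref{lem:half}. Thus $W_i'$ is anticomplete to $U_j$ for all $i\ne j$.

Let $U_i'$ consist of $U_i$ and the rows of $W_i'$ that have a neighbor in $U_i$ in $G_{B'}$. No row is added to two different sets, and rows are never adjacent to each other. So the sets $U_i'$ are pairwise anticomplete, and they satisfy (ii). By Lemma~\ref{lem:basic} and \eqref{eq:witness}, the rank of $U_i$ in $M_{B'}[U_i']$ is
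\begin{align*}
\abs{U_i\cap B}+\rho_{B'}(W_i',U_i\setminus B)
&\ge\abs{U_i\cap B}+\rho_B(W_i,U_i\setminus B)-a\\
&\ge r_M(U_i)-c.
\end{align*}
By submodularity, contracting $B'\setminus U_i'$ lowers the rank of a subset of $U_i$ by no more than it lowers the rank of $U_i$. This proves (iii).
\end{proof}

\section{Unavoidable minors for branch-depth}\label{sec:bd}
Repeated use of Lemma~\ref{lem:grow} will produce a chain of minors in which every large subset of one minor has high connectivity in the next. Let us first see that such a chain forces large branch-depth.

\begin{LEM}\label{lem:chain}
For all positive integers $k$ and $f$, there are positive integers $s$ and $D$ with the following property. Let $N_0,\ldots,N_D$ be matroids, each a minor of the next, with $\abs{E(N_0)}\ge s$. Suppose that $\lambda_{N_{j+1}}(X)>k$ whenever $j<D$, $X\subseteq E(N_j)$, and $\abs X\ge f$. Then $\bd(N_D)>k$.
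\end{LEM}
\begin{proof}
Let $a_0=1$, $d_0=0$, $a_{t+1}=fa_t^2$, and $d_{t+1}=d_t+a_t$. Take $s=a_k+1$ and $D=d_k$, and write $E_j=E(N_j)$. We show by induction on $t\le k$ that every $(k,t)$-decomposable set $Y$ in $N_D$ satisfies
\[\abs{Y\cap E_{D-d_t}}\le a_t.\]
For $t=k$ this says that $E_D$ is not $(k,k)$-decomposable, which proves the lemma.

The inequality is clear if $\abs Y\le1$, and hence for $t=0$. Let $Y$ be $(k,t+1)$-decomposable with $\abs Y\ge2$, fix a partition witnessing this, and put $j=D-d_{t+1}$. By induction, each part has at most $a_t$ elements in $E_{j+a_t}$. So to each part $P$ meeting $E_j$ we can assign an index $i$ with $j\le i<j+a_t$ and $P\cap E_i=P\cap E_{i+1}$.

Let $Z$ be the union of the parts that are assigned a given $i$. By \eqref{eq:minor},
\[\lambda_{N_{i+1}}(Z\cap E_i)=\lambda_{N_{i+1}}(Z\cap E_{i+1})\le\lambda_{N_D}(Z)\le k.\]
Hence $\abs{Z\cap E_i}<f$, and fewer than $f$ parts are assigned $i$. So at most $fa_t$ parts meet $E_j$, and $\abs{Y\cap E_j}\le fa_t^2=a_{t+1}$.
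\end{proof}

\begin{PROP}\label{prop:split}
For every positive integer $k$, there is a positive integer $w$ such that every matroid in $\M_n$ of branch-width more than $w$ has a minor that is the direct sum of two connected matroids of branch-depth more than $k$.
\end{PROP}
\begin{proof}
Let $\ell=k+2c+1$ and $f=6^\ell$, and let $w>\ell$ be sufficiently large. It suffices to consider $M\in\M_n$ that is minor-minimal with branch-width more than $w$. Then $\abs{E(M)}\ge w$, and Theorem~\ref{thm:ggrw} gives
\begin{equation}\label{eq:conn}
\lambda_M(X)>k+2c\qquad\text{whenever }f\le\abs X\le w-f.
\end{equation}
We will apply \eqref{eq:conn} only to sets whose size is bounded in terms of $n$ and $k$, so the condition $\abs X\le w-f$ holds by the choice of $w$.

First we claim that for any fixed $s$ and $m$, if $w$ is large enough, then some fundamental graph of $M$ has a packing of $m$ sets of size $s$. For $s=1$, take $m$ rows or $m$ columns. For the induction step, let $\T$ be a sufficiently large packing of $s$-element sets in $G_B$. If $U$ is a union of $f$ members, then $\lambda_M(U)>2c$, so one of the two terms in the formula for $\lambda_M(U)$ in Lemma~\ref{lem:basic}(ii) exceeds $c$. By Ramsey's theorem, we may assume that it is the same term for all $U$. Duality exchanges the two terms and does not affect the claim. So we may assume that
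\[r_M(U)>\abs{U\cap B}+c\]
for all such $U$. Apply Lemma~\ref{lem:grow} with $g=f$. The rank of $U_i$ in $M_{B'}[U_i']$ exceeds $\abs{U_i\cap B'}$, and therefore $U_i'\ne U_i$. An element of $U_i'\setminus U_i$ has a neighbor in some member of $\T$ inside $U_i$, and together with that member it forms a connected set of size $s+1$ in $G_{B'}$. Doing this for each $i$ proves the claim.

Next we describe one \emph{round} of growth. Let $\T$ be a sufficiently large packing in $G_B$ of sets of bounded size. Apply Lemma~\ref{lem:grow} with $g=1$ to obtain a large packing of sets $T'\supseteq T$ in $G_{B'}$, where $T\in\T$. These sets are connected by (i) and (ii) of that lemma. Apply it again with $g=1$ to this packing in $M^*$. We obtain a base $B''$ of $M$ and a packing in $G_{B''}$ of any prescribed number of sets $T''\supseteq T'$, with $\abs{T''}\le4\abs T$.

For each of them, put $N=M_B[T]$, $N'=M_{B'}[T']$, and $N''=M_{B''}[T'']$. By Lemma~\ref{lem:grow}(i), $N$ is a minor of $N'$ and $N'$ is a minor of $N''$. For $X\subseteq T$, Lemma~\ref{lem:grow}(iii) gives
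\[r_{N''}(X)\ge r_{N'}(X)\ge r_M(X)-c\quad\text{and}\quad r_{(N'')^*}(X)\ge r_{M^*}(X)-c.\]
Thus $\lambda_{N''}(X)\ge\lambda_M(X)-2c$. By \eqref{eq:conn}, we have $\lambda_{N''}(X)>k$ if $\abs X\ge f$.

Now let $s$ and $D$ be given by Lemma~\ref{lem:chain}. By the claim, we can start with so many $s$-element sets that two sets $T_1$, $T_2$ remain after $D$ rounds. The number of sets needed depends only on $n$ and $k$. Let $B$ be the final base. Each $M_B[T_i]$ is the last term of a chain as in Lemma~\ref{lem:chain}, so it has branch-depth more than $k$. As $\{T_1,T_2\}$ is a packing, these two matroids are connected and $M_B[T_1\cup T_2]$ is their direct sum.
\end{proof}

The first conjecture follows by iterating this proposition.
\begin{THM}\label{thm:main-bd}
For every positive integer $n$, there is an integer $d$ such that every matroid of branch-depth at least $d$ has a minor isomorphic to $M(F_n)$ or $U_{n,2n}$.
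\end{THM}
\begin{proof}
We may assume that $n\ge2$, and it suffices to bound the branch-depth in $\M_n$. Let $w_0=1$ and let $w_{j+1}$ be given by Proposition~\ref{prop:split} for $k=3(3w_j)^{2n+2}$. Since $M(F_{n+1})\notin\M_n$, Theorem~\ref{thm:ghmo} gives the following.
\begin{quote}
$(*)$ Every matroid in $\M_n$ of branch-width more than $w_{j+1}$ has a minor $N_1\oplus N_2$, where $N_1$ and $N_2$ are connected and have branch-width more than $w_j$.
\end{quote}

We claim that every connected $M\in\M_n$ of branch-width more than $w_j$ has a base $B$ such that $E(M)$ is $j$-branching in $G_B$. This is clear for $j=0$. For the step from $j$ to $j+1$, take $N_1\oplus N_2$ from $(*)$ and bases $B_1$, $B_2$ of $N_1$, $N_2$ from the induction hypothesis. Extend $B_1\cup B_2$ to a base $B$ of $M$ with $M_B[E(N_1)\cup E(N_2)]=N_1\oplus N_2$. Then $E(N_1)$ and $E(N_2)$ are anticomplete $j$-branching sets in the connected graph $G_B$, as required.

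By Lemma~\ref{lem:branching}, connected matroids in $\M_n$ have branch-width at most $w_{d^*}$. By $(*)$, all matroids in $\M_n$ have branch-width at most $w_{d^*+1}$. By Theorem~\ref{thm:ghmo}, their branch-depth is less than $3(3w_{d^*+1})^{2n+2}$.
\end{proof}

\section{Unavoidable minors for contraction-deletion depth}\label{sec:cdd}
Let $\mathcal C_n$ be the class of matroids with no $M(C_{n,n})$ or $M^*(C_{n,n})$ minor, and let $k\ge1$. Given a partition of low connectivity of a matroid in $\mathcal C_n$, we will remove a few elements so that each component meets only a few parts. The first lemma handles the columns, and its dual will handle the rows.

\begin{LEM}\label{lem:light}
Let $B$ be a base of $M\in\mathcal C_n$ and let $A$ be a set with $\lambda_M(A)\le k$. Suppose that $E(M)\setminus A$ is partitioned into parts that are pairwise anticomplete in $G_B$. Then there are a set $Z\subseteq E(M)\setminus A$ with $\abs Z\le kn$ and a base $B'$ that agrees with $B$ outside $A\cup Z$ such that
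\begin{enumerate}[(i)]
\item each row outside $A\cup Z$ has the same neighbors in $G_{B'}$ as in $G_B$, and
\item in $G_{B'}$, at most $kn$ parts contain a column with a neighbor in $A$.
\end{enumerate}
\end{LEM}
\begin{proof}
Call a column outside $A$ \emph{light} if it has fewer than $n-1$ neighbors outside $A$ in $G_B$. Let $(R_0,C_0)$ be a largest pivot such that $R_0\subseteq A$ and all columns in $C_0$ are light. By Lemma~\ref{lem:basic}(ii), its size is at most $k$. Let $B'=(B\setminus R_0)\cup C_0$, and let $Z$ consist of $C_0$ and its neighbors outside $A$ in $G_B$. Then $\abs Z\le kn$, and (i) follows from Lemma~\ref{lem:basic}(iv).

Call a part \emph{untouched} if it is disjoint from $C_0$. Untouched parts are disjoint from $Z$, so $G_{B'}$ and $G_B$ agree on their union. Let $R=A\cap B'$, and let $H$ be the set of columns in untouched parts that have a neighbor in $R$ in $G_{B'}$. No column in $H$ is light, since otherwise it and its neighbor in $R$ would extend $(R_0,C_0)$. Consequently, a row in $R$ with neighbors in $n$ untouched parts would be the root of an induced $S_n$ in $G_{B'}$. By Lemma~\ref{lem:trees} there is no such row.

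By Lemma~\ref{lem:basic}, there is $R_1\subseteq R$ with $\abs{R_1}\le k$ and $\rho_{B'}(R_1,H)=\rho_{B'}(R,H)$. Thus $H$ has the same rank in $M/(B'\setminus R)$ and in its contraction $M/(B'\setminus R_1)$, and so these matroids have the same restriction to $H$. No element of $H$ is a loop of the first, and hence none is a loop of the second. This means that every element of $H$ has a neighbor in $R_1$. So $H$ meets at most $k(n-1)$ parts. All but at most $k$ parts are untouched, and (ii) follows.
\end{proof}

\begin{LEM}\label{lem:separate}
Let $M\in\mathcal C_n$ and let $\mathcal P$ be a partition of $E(M)$ such that $\lambda_M(Y)\le k$ for every union $Y$ of parts. Then $M$ has a minor $N$ with $\abs{E(M)\setminus E(N)}\le2kn$ such that each component of $N$ meets at most $2k(n+1)$ parts.
\end{LEM}
\begin{proof}
Start with any base, and choose a largest pivot $(R_0,C_0)$ such that no part meets both $R_0$ and $C_0$. Its size is at most $k$, by Lemma~\ref{lem:basic}(ii) applied to the union of the parts meeting $C_0$. Let $B$ be the base after this pivot, and let $A$ be the union of the at most $2k$ parts meeting $R_0\cup C_0$. The remaining parts are pairwise anticomplete in $G_B$, because the ends of an edge between two of them would extend $(R_0,C_0)$.

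Apply Lemma~\ref{lem:light} and let $M_1=M_{B'}[E(M)\setminus Z]$. We have $\lambda_{M_1}(A)\le k$ by \eqref{eq:minor}. By Lemma~\ref{lem:light}(i), the parts outside $A$ remain pairwise anticomplete in $G_{B'}-Z$. So we can apply Lemma~\ref{lem:light} to $M_1^*$ and remove a second set of at most $kn$ elements in the same way. Let $N$ be the resulting minor of $M$.

In the resulting fundamental graph of $N$, at most $kn$ parts outside $A$ contain a row with a neighbor in $A$. By (i), the second application gives no new neighbor to a remaining column outside $A$, so at most $kn$ parts outside $A$ contain a column with a neighbor in $A$. Hence a component meeting $A$ meets at most $2k+2kn$ parts, and every other component lies in one part.
\end{proof}

\begin{THM}\label{thm:gap}
Let $n\ge2$ and $k\ge1$. If a matroid $M$ has branch-depth at most $k$ and no minor isomorphic to $M(C_{n,n})$ or $M^*(C_{n,n})$, then
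\[\cdd(M)\le (k+1)\bigl(2k(n+1)\bigr)^{2^{k-1}}.\]
\end{THM}
\begin{proof}
We prove the following for all $k\ge1$ by induction on $t\ge1$: if $M\in\mathcal C_n$ and $E(M)$ is $(k,t)$-decomposable, then $\cdd(M)\le(t+1)p^{2^{t-1}}$, where $p=2k(n+1)$. The theorem is the case $t=k$.

We may assume that $\abs{E(M)}\ge2$. Apply Lemma~\ref{lem:separate} to a partition witnessing decomposability, and let $N$ be the resulting minor. Then $\cdd(M)\le p+\cdd(N)$. If $t=1$, then the parts are singletons, so each component of $N$ has at most $p$ elements and $\cdd(M)\le2p$.

Let $t\ge2$ and let $K$ be a component of $N$. It meets at most $p$ parts. Each of these has a partition into $(k,t-2)$-decomposable sets, all of whose unions have connectivity at most $k$ in $M$. (For a singleton, take the trivial partition.) If we put these partitions together, then every union of their sets has connectivity at most $pk$ by submodularity. Intersecting with $K$ and using \eqref{eq:minor}, we see that $K$ is $(pk,t-1)$-decomposable in $N|K$. Since $2pk(n+1)=p^2$, induction gives $\cdd(N|K)\le tp^{2^{t-1}}$. Therefore
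\[\cdd(M)\le p+tp^{2^{t-1}}\le(t+1)p^{2^{t-1}}.\qedhere\]
\end{proof}

The second conjecture is now immediate.
\begin{THM}\label{thm:main-cdd}
For every integer $n\ge2$, there is an integer $d$ such that every matroid of contraction-deletion depth at least $d$ has a minor isomorphic to $M(F_n)$, $U_{n,2n}$, $M(C_{n,n})$, or $M^*(C_{n,n})$.
\end{THM}
\begin{proof}
A matroid with none of these minors has bounded branch-depth by Theorem~\ref{thm:main-bd}, and so has bounded contraction-deletion depth by Theorem~\ref{thm:gap}.
\end{proof}

Conversely, the matroids $M(F_n)$ and the matroids $U_{n,2n}$ have unbounded branch-depth \cite{DKO,GHMO}. The matroids $M(C_{n,n})$ and their duals have unbounded contraction-deletion depth \cite{DO}, and $\bd(M)\le\cdd(M)$ for every matroid $M$ \cite{DKO}. So our theorems give exact characterizations.
\begin{COR}
Let $\M$ be a class of matroids closed under isomorphism and minors.
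\begin{enumerate}[(i)]
\item $\M$ has bounded branch-depth if and only if, for some $n$, it contains neither $M(F_n)$ nor $U_{n,2n}$.
\item $\M$ has bounded contraction-deletion depth if and only if, for some $n$, it contains none of $M(F_n)$, $U_{n,2n}$, $M(C_{n,n})$, and $M^*(C_{n,n})$.
\end{enumerate}
\end{COR}

\end{document}
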